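\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\hg}{\hat g}

\begin{document}

\title{Uniqueness of higher-dimensional electric-magnetic photon surfaces from their asymptotic charges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study static, asymptotically flat solutions of Einstein $(n-2)$-form gauge field gravity in any dimension $n\ge5$, bounded by a static photon surface to which the gauge fields are normal. We prove that the condition $M\ge|Q|$ at infinity forces the solution to be the exterior of the Reissner-Nordstr\"om-Tangherlini photon sphere. The lapse need not be constant on the boundary or foliate the exterior, and the extremal case is included. Under a local bound on the field we also exclude several photon surfaces and additional horizons. For photon spheres with constant lapse we derive the sharp bound $|Q|\le (n-1)M/(2\sqrt{n-2})$, with uniqueness in the case of equality. Finally, in every odd dimension we construct non-spherical photon spheres, which show that normality of the electric form cannot be omitted.
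\end{abstract}

\maketitle

\section{Introduction}

A sufficiently compact body can be surrounded by a timelike hypersurface along which light is trapped. A timelike hypersurface is called a photon surface if null geodesics tangent to it stay tangent, or equivalently if it is totally umbilic \cite{cve}. In a static spacetime, a photon surface with constant lapse is called a photon sphere. Trapped light shapes the black hole images obtained by the Event Horizon Telescope \cite{eht}, so it is natural to ask how much of a spacetime these surfaces determine.

In four dimensions a photon sphere can replace the horizon in the static uniqueness theorems. This was shown in vacuum in Refs.~\cite{ced,cg} and in electrovacuum in Refs.~\cite{yl,cge}. Connected extremal and super-extremal photon spheres were classified in Ref.~\cite{bcc}.

Constancy of the lapse is an additional requirement, and it is not part of the definition of trapping. Yoshino gave perturbative evidence that it is superfluous in four-dimensional vacuum \cite{yos}. The corresponding conjecture is reviewed in Ref.~\cite{kan}.

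String theory motivates the same questions in higher dimensions, where static charged black holes were classified in Refs.~\cite{gis,kl} and vacuum photon spheres in Ref.~\cite{cgh}. Jahns \cite{jah} treated the Einstein-Maxwell case without a magnetic two-form. She assumed that each boundary component has constant lapse and constant scalar curvature, and that it is strictly sub-extremal in a quasi-local sense. Her theorem was extended to moving equipotential surfaces in Ref.~\cite{cjv} and applied to electrostatic manifolds with boundary in Ref.~\cite{dm}. Rogatko \cite{rog} considered Einstein $(n-2)$-form gravity with electric and magnetic fields. His uniqueness theorem concerns a single non-extremal photon sphere. It assumes that the lapse regularly foliates the exterior and that the electric form is described by one scalar potential.

Here we remove these restrictions for all $n\ge5$, keeping the usual requirement that the gauge fields be normal to the boundary. The main result, Theorem 2, says that a connected static photon surface and the inequality $M\ge|Q|$ between mass and charge determine the spacetime. Nothing is assumed about the lapse, the topology, a spin structure or quasi-local sub-extremality. Theorem 1 covers any number of photon surfaces and horizons under the non-strict form of Jahns' condition, with neither the lapse nor the field strength constant. Theorem 3 gives sharp inequalities which also hold for super-extremal photon spheres. Theorem 4 shows that uniqueness fails if the electric form is not normal.

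The proof uses the doubling of Bunting and Masood-ul-Alam \cite{bm} and the idea of Cederbaum and Galloway \cite{cg} of inserting a neck at a photon sphere. Their necks require constant boundary data, and the usual charged conformal factors degenerate at extremality. We use product necks of a suitable length instead, and we replace the conformal factors by two vector fields which are regular for all charges. Positive mass theorems involving a vector field were developed by Mantegazza and Oronzio \cite{mo}, and McCormick \cite{mcc} reduced them conformally to the standard theorem.

The plan of the paper is the following. Section II contains the field equations, and Sec.~III the mean and scalar curvatures of a static photon surface. In Sec.~IV we derive identities and inequalities relating the lapse to the magnetic potential. Uniqueness is proved in Sec.~V. Section VI deals with super-extremal photon spheres and Sec.~VII with the non-spherical examples. We conclude in Sec.~VIII.

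\section{Static Einstein $(n-2)$-form gauge field system}

Throughout, $n\ge5$ is the spacetime dimension,
\be
j=n-3,\qquad k=n-2,
\ee
and $\omega$ is the area of the unit $k$-sphere. The Lagrangian is ${}^{(n)}R-F_{\mu_1\dots\mu_k}F^{\mu_1\dots\mu_k}$, with $F$ a closed $k$-form. We consider time-independent fields on $\mathbb R\times\Sigma$ of the form
\be
ds^2=-N^2dt^2+g,\qquad
F=\sqrt{\frac{2}{k!}}\,\Big(N\,dt\wedge E+\sqrt{\frac{k}{2j}}\,\star B\Big).
\ee
Here $E$ is an arbitrary electric $j$-form and $B$ is the magnetic one-form on $\Sigma$. The operators $\star,\na,\Delta$ and the scalar curvature $R$ refer to $g$. The dual of $F$ is a Maxwell field with electric part proportional to $B$ and magnetic part $\star E$. Our results therefore apply equally to Einstein-Maxwell theory.

The slice $\Sigma$ is connected and oriented, and it is the union of a compact set and one asymptotically flat end. The fields $g,N,E,B$ are smooth up to its compact boundary, and $N>0$ in the interior. The gauge field equations are
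\be
d(NE)=0,\qquad d\star E=0,\qquad d(NB)=0,\qquad \dv B=0 .
\label{max}
\ee
As in Refs.~\cite{jah,rog}, we assume that there is a potential, $NB=d\psi$. Put $|E|^2=E_{a_1\dots a_j}E^{a_1\dots a_j}/j!$ and $\sigma=2|E|^2/k$. The Einstein equations give
\be
\frac jk R=|B|^2+j\sigma,\qquad \Delta N=N\big(|B|^2+\sigma\big),\qquad E\wedge B=0,
\label{ein}
\ee
where the last relation is the momentum constraint. The spatial part of the spacetime Einstein tensor is
\be
G(U,V)=\Big(|E|^2+\frac{k}{2j}|B|^2\Big)g(U,V)-2\langle i_UE,i_VE\rangle-\frac kjB(U)B(V).
\label{stress}
\ee
The null energy condition holds. In the end, with Euclidean metric $g_0$, we impose the usual fall-off
\be
\begin{gathered}
g=\Big(1+\frac{2M}{j\,r^j}\Big)g_0+\cO_2(r^{-k}),\qquad N=1-\frac M{r^j}+\cO_2(r^{-k}),\\
\psi=\frac Q{r^j}+\cO_2(r^{-k}),\qquad E=\cO(r^{-k}),
\end{gathered}
\label{af}
\ee
where the subscript counts the controlled derivatives. The constants $M$ and $Q$ are the normalized Arnowitt-Deser-Misner (ADM) mass and magnetic charge.

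The momentum constraint has the following consequence:
\be
Q\neq0\quad\Longrightarrow\quad E\equiv0 .
\label{noE}
\ee
To see this, consider $U=-r^{j+2}\na\psi/(jQ)=r\p_r+\cO_1(1)$ in the end. The two-form $\star E$ is closed and $i_U\star E=0$, so it is invariant under the flow of $U$. After a flow time $\tau$ the radius is of order $e^\tau$ and the differential of the flow is $\cO(e^\tau)$. Hence at the initial point $|E|\le Ce^{(2-k)\tau}$ for all $\tau>0$. Since $k\ge3$, the form $E$ vanishes near infinity. By (\ref{max}) it satisfies $|dE|+|d\star E|\le C|E|$ locally in the interior. A form with this property which vanishes on an open set vanishes identically \cite{aks}.

The model is the Reissner-Nordstr\"om-Tangherlini (RNT) solution
\be
g=\frac{dr^2}{N^2}+r^2d\Omega_k^2,\qquad N^2=1-\frac{2M}{r^j}+\frac{Q^2}{r^{2j}},\qquad \psi=\frac Q{r^j},\qquad E=0 .
\label{rnt}
\ee
Its photon spheres are located where $rN'=N$, that is, where
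\be
r^{2j}-(k+1)Mr^j+kQ^2=0,\qquad\text{or equivalently}\qquad \frac{k+1}{j}N^2+\psi^2=1 .
\label{rntps}
\ee
For $M>0$ and $M\ge|Q|$ there is exactly one of them outside the horizon.

\section{Static photon surfaces in higher dimensions}

Let $\nu$ be the unit normal of $\p\Sigma$ pointing into $\Sigma$. We allow two kinds of boundary components. On a {\it non-degenerate horizon}, $N=0$ and $dN\ne0$. By the field equations it is totally geodesic and $B$ is normal to it. A component $S$ is a {\it static photon surface} if $N>0$ on $S$ and $\mathbb R\times S$ is totally umbilic. We always assume that there is at least one photon surface.

In Secs.~III--VI the fields are {\it normal} to each photon surface, which means that the pull-backs of $E$ and $B$ to $S$ vanish. Thus $\psi$ is constant on $S$, and we write $B=-b\,\nu$ there. The functions $N$ and $b$ may vary along $S$.

\subsection{Mean curvature}

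Let $\kappa$ be the common principal curvature of $\mathbb R\times S$. Then $S$ is umbilic in $\Sigma$, with mean curvature $H$, and
\be
H=k\kappa,\qquad \nu(N)=\kappa N .
\label{robin}
\ee
By normality and (\ref{stress}), $G(\nu,U)=0$ for $U$ tangent to $S$. The Codazzi equation then shows that $\kappa$ is constant on $S$.

We claim that $\kappa>0$. The focusing argument is of the type used in Refs.~\cite{gm,cg}. In the optical metric $g/N^2$ the horizons lie at infinite distance, and by (\ref{robin}) the photon surfaces are totally geodesic. Hence there is a shortest optical geodesic from $S$ to a large coordinate sphere. It is orthogonal to both and has no other contact with $\p\Sigma$.

Consider along it the optical parallel hypersurfaces of $S$ and of the sphere. They are fronts of outgoing null congruences, and their expansions equal their mean curvatures in $g$ divided by $N$. By the Raychaudhuri equation both expansions are non-increasing. At the midpoint the two fronts are smooth and tangent. By minimality, the expansion of the first is at least that of the second there. Consequently $H/N$ at the initial point is at least the expansion of the large sphere, which is positive. This proves the claim.

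Thus $\nu(N)>0$ on all of $\p\Sigma$. Since $\Delta N\ge0$, the maximum principle and the divergence theorem give
\be
N<1,\qquad M>0 .
\label{Nless}
\ee

\subsection{Scalar curvature}

The scalar curvature of $\mathbb R\times S$ is $R_S-2\Delta_SN/N$. By the Gauss equation it also equals $k(k+1)\kappa^2-2G(\nu,\nu)$. Normality gives $G(\nu,\nu)=-|E|^2-kb^2/(2j)$, and so
\be
\frac jkR_S=\lambda^2+\frac{2j}k\Big(|E|^2+\frac{\Delta_SN}N\Big),\qquad
\lambda=\sqrt{(k^2-1)\kappa^2+b^2}.
\label{gauss}
\ee
Let $u$ be any function on $S$. We multiply (\ref{gauss}) by $u^2$, integrate by parts and drop the square $|2\na_Su-\frac jku\na_S\ln N|^2$. Since $2-j/k\ge1$, this yields
\be
\int_S\Big(4|\na_Su|^2+\frac jkR_Su^2\Big)\ \ge\ \int_S\Big(\lambda^2+\frac jk|\na_S\ln N|^2\Big)u^2 .
\label{spec}
\ee
This inequality replaces the constancy of $R_S$ used in earlier proofs.

\section{Relations between the lapse function and the magnetic potential}

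We shall first prove uniqueness under either of two conditions:
\begin{itemize}
\item[(C1)] $|b|\le\kappa$ at every point of every photon surface;
\item[(C2)] $\p\Sigma$ is connected, and the value $\psi_0$ of $\psi$ on it satisfies $|\psi_0|\le1/k$.
\end{itemize}
Condition (C1) is the same as $\lambda\le H$. For constant lapse and $E=0$, its strict form is the sub-extremality condition of Ref.~\cite{jah}.

From (\ref{max}) and (\ref{ein}) we have
\be
\Delta(N\pm\psi)=\pm B\cdot\na(N\pm\psi)+N\sigma .
\label{drift}
\ee
Under (C1), $\nu(N\pm\psi)\ge0$ on $\p\Sigma$. As in Ref.~\cite{jah}, the maximum principle and the Hopf lemma then give
\be
N+|\psi|\le1\quad\text{on }\Sigma .
\label{tri}
\ee

If $\p\Sigma$ is connected, we choose the sign of $F$ so that $\psi_0\ge0$. The maximum principle for $\dv(\na\psi/N)=0$ leaves two possibilities. If $\psi_0=0$, then $\psi\equiv0$. If $\psi_0>0$, then $b>0$ and $j\omega Q=\int_Sb>0$, so that $E\equiv0$ by (\ref{noE}).

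In particular, each of (C1) and (C2) implies that on every photon surface
\be
|\psi|\le1,\qquad \psi\,b\ge-|\psi|\,\kappa .
\label{weak}
\ee

\subsection{Identities}

For a vector field $Z$ let
\be
\cR(Z)=\frac jkR-2\dv Z-|Z|^2 .
\ee
Then every function $v$ satisfies
\be
4|\na v|^2+\frac jkRv^2=|2\na v-vZ|^2+\cR(Z)\,v^2+2\dv(v^2Z).
\label{square}
\ee
Our choice of vector fields is
\be
w=1+\psi^2-N^2,\qquad \xi=\frac{\na w}{Nw}=\frac{2(\psi B-\na N)}w,\qquad Z_\pm=(N\mp1)\,\xi .
\label{Z}
\ee
By (\ref{Nless}), $w>0$ for any value of the charge. Hence these fields are smooth up to the boundary.

The field equations give $\dv(w\xi)=-2N\sigma$, and therefore $\dv\xi=-N|\xi|^2-2N\sigma/w$. Using $\na N=\psi B-w\xi/2$, we find
\be
-2\dv Z_\pm-|Z_\pm|^2=-2\psi B\cdot\xi+(w+N^2-1)|\xi|^2+\frac{4N(N\mp1)}w\,\sigma .
\ee
Since $w+N^2-1=\psi^2$, we arrive at the basic identity
\be
\cR(Z_\pm)=|B-\psi\xi|^2+\Big(j+\frac{4N(N\mp1)}w\Big)\sigma .
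\label{bulk}
\ee
The coefficient of $\sigma$ is positive for both signs, because $4N(1-N)/w\le4N/(1+N)<2\le j$. Moreover, $N(B-\psi\xi)=w\na(\psi/w)$. Thus $\cR(Z_\pm)\ge0$, and it vanishes identically precisely when $E=0$ and $\psi/w$ is constant. At infinity
\be
Z_+=jMr^{-k}\p_r+\cO_1(r^{-k-1}),
\label{flux}
\ee
so the flux of $Z_+$ is $j\omega M$.

On a photon surface we define
\be
x=-\xi\cdot\nu=\frac{2(N\kappa+\psi b)}w,\qquad y=j\kappa-Nx,\qquad \delta=b-\psi x,
\label{xyd}
\ee
and
\be
f_\pm=\pm\big(j\kappa+Z_\pm\cdot\nu\big)=x\pm y .
\ee
On a horizon we put $\kappa=0$, so that $f_+=f_-=-\xi\cdot\nu$ there. Inserting $2\psi b=wx-2N\kappa$ into $\delta^2$, we obtain
\be
\lambda^2-x^2-\delta^2=(k^2-1)\kappa^2-2\kappa Nx-N^2x^2=y(2H-y).
\label{bdy}
\ee
We also note that (\ref{weak}) bounds $y$ from above. If $x\ge0$, then $y\le j\kappa$. If $x<0$, then $N<|\psi|$ and $w>1$, so $|x|\le2(|\psi|-N)\kappa$ and $N|x|\le\kappa/2$. In both cases
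\be
y\le\Big(j+\frac12\Big)\kappa<\sqrt{k^2-1}\,\kappa\le\lambda .
\label{ybound}
\ee

One more relation holds if $\p\Sigma=S$ is connected and $\psi_0>0$. Let $w_0=\min_Sw$. The function $W=w-w_0\psi/\psi_0$ solves $\dv(\na W/N)=0$, is non-negative on $S$ and tends to zero at infinity. Hence $W\ge0$. At a point of $S$ where $w=w_0$ we then have $\nu(W)\ge0$, which reads $b\ge\psi_0x$. Combining this with (\ref{xyd}), and expanding $W$ at infinity, we get
\be
(1-\psi_0^2-N^2)\,x\ge2N\kappa\quad\text{where }w=w_0,\qquad\quad 2M\psi_0\ge w_0Q .
\label{conn}
\ee
Since $x>0$, it follows that $\psi_0<1$.

\subsection{Boundary inequality}

The following pointwise inequality allows us to treat non-constant $N$ and $b$. Suppose that (\ref{weak}) holds and that $s=|\psi|\le1/k$ on $S$. Define the constant
\be
\Lambda=\kappa\sqrt{\frac{k^2-1}{1-s^2}}\ \le\ H .
\label{Lam}
\ee
Then at every point of $S$
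\be
\delta^2\ge2y(\lambda-\Lambda).
\label{alg}
\ee

For the proof, put $D=|\lambda-\Lambda|$. Note that $s\le1/3$ and $\lambda^2=(1-s^2)\Lambda^2+b^2$. We may assume that the right-hand side of (\ref{alg}) is positive, which leaves three cases.

{\it Case 1: $y<0$ and $\lambda<\Lambda$.} Here $s>0$ and $x>0$. By (\ref{bdy}) and $H\ge\lambda$,
\be
x+|\delta|\ge\sqrt{x^2+\delta^2}\ge\lambda+|y| .
\ee
The Cauchy-Schwarz inequality gives $\lambda\ge(1-s^2)\Lambda+s|b|$, while $|b|\ge sx-|\delta|$. Together these imply
\be
s(1+s)|\delta|\ge(1-s^2)D+s^2|y|\ge2s\sqrt{(1-s^2)D|y|}.
\ee
Hence $\delta^2\ge4D|y|(1-s)/(1+s)\ge2D|y|$.

{\it Case 2: $y>0$, $\lambda>\Lambda$ and $x<0$.} Here $|x|\le2s\kappa$ and $-s\kappa\le\psi b<0$. Since $\Lambda^2\ge8\kappa^2$,
\be
\delta^2\ge b^2-4s^2\kappa^2\ge b^2-s^2\Lambda^2=(\lambda+\Lambda)D .
\ee
By (\ref{ybound}), $\lambda+\Lambda\ge2y$, which gives (\ref{alg}).

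{\it Case 3: $y>0$, $\lambda>\Lambda$ and $x\ge0$.} The condition $s\le1/k$ gives $y\le j\kappa\le(1-s)\Lambda$. We rescale so that $\Lambda=1$ and put
\be
q=1-y\in[s,1),\qquad p=q+D,\qquad \delta_0=\sqrt{2yD}.
\ee
Suppose that $|\delta|<\delta_0$. By (\ref{bdy}) and $H\ge1$, we have $x^2+\delta^2\le p^2+\delta_0^2$. The function $t+s(p^2+\delta_0^2-t^2)^{1/2}$ is strictly increasing on $[0,\delta_0]$, because $s^2\delta_0^2\le4qD\le p^2$. Therefore
\be
|b|\le|\delta|+sx<\delta_0+sp .
\label{contra}
\ee
On the other hand, $b^2=\lambda^2-1+s^2$ can be written as
\be
b^2=\delta_0^2+s^2p^2+A_1+A_2,\qquad A_1=(1-s^2)D(p+q),\quad A_2=s^2y(1+q).
\ee
To contradict (\ref{contra}), it is enough to show that $(A_1+A_2)^2\ge8s^2p^2yD$. If $D\le4/9$, then
\be
(p+q)(1+q)-\frac94p^2=q\Big(2-\frac q4-\frac{7D}2\Big)+D\Big(1-\frac{9D}4\Big)\ge0 .
\ee
With $1-s^2\ge8/9$, this gives $4A_1A_2\ge8s^2p^2yD$. If $D\ge4/9$, we use $s^2\le q/3$, $p\le D(1+9q/4)$ and $(1-q)(1+9q/4)\le169/144$. With $(p+q)^2\ge4pq$, they give
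\be
8s^2p^2yD\le\frac{169}{54}\,pqD^2\le\frac{256}{81}\,pqD^2\le A_1^2 .
\ee
This completes the proof of (\ref{alg}).

\section{Uniqueness of $n$-dimensional photon surfaces}

We use the positive mass theorem in the following form. Let a smooth connected manifold without boundary, of dimension at least three, consist of a compact set and finitely many asymptotically flat ends. If its scalar curvature is non-negative and integrable, then every end has non-negative ADM mass. The theorem originates in Ref.~\cite{pmt}. For high dimensions without a spin assumption see Refs.~\cite{sy,bhhsz,bw}. We do not use its rigidity statement.

\subsection{Positive energy inequality}

Let $X$ be a connected manifold obtained by gluing finitely many smooth $(k+1)$-dimensional pieces along isometric compact boundary components. Assume that $X$ is compact apart from finitely many ends with metrics as in (\ref{af}). One end, of mass $M$, is distinguished. If $\p X$ is not empty, assume that it carries a smooth function $\lambda>0$ such that, for all $u$,
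\be
\int_{\p X}\Big(4|\na_{\p X} u|^2+\frac jkR_{\p X}u^2\Big)\ge\int_{\p X}\lambda^2u^2 .
\label{specX}
\ee
Denote by $H_{\rm out}$ the mean curvature with respect to the outward normal of a piece, and define
\be
\cJ(v)=\sum_{{\rm pieces}\ P}\bigg[\int_P\Big(4|\na v|^2+\frac jkRv^2\Big)+\frac{2j}k\int_{\p P}H_{\rm out}v^2\bigg]+2\int_{\p X}\lambda v^2 .
\ee

Let $\cH$ be the completion of the compactly supported Lipschitz functions in the norm $\|\na v\|_{L^2}$, with no condition on $\p X$. It embeds in $L^{2(k+1)/j}$. Let $v_0$ be a cut-off function equal to one far out in the distinguished end and to zero outside that end. We shall show that
\be
\cJ>0\ \text{ on }\ \cH\setminus\{0\}\qquad\Longrightarrow\qquad \min_{v_0+\cH}\cJ\le2j\omega M .
\label{pe}
\ee
This is a variant of the mass-capacity inequalities of Refs.~\cite{bray,hm}. The term on $\p X$ plays the role of the Dirac eigenvalue bound in Refs.~\cite{her,rau}.

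On $\cH$ the form $\cJ$ is a compact perturbation of $4\|\na v\|^2_{L^2}$, so positivity implies coercivity. Hence the minimum in (\ref{pe}) is attained at a unique function. Coercivity persists under small perturbations of $\cJ$, and the minimum depends continuously on them.

Suppose first that $X$ is smooth and has no boundary. The minimizer solves $4\Delta v=\frac jkRv$. It is positive, by the strong maximum principle and because $|v|$ is also a minimizer. In the distinguished end $v=1-Cr^{-j}+o_1(r^{-j})$, and integration by parts gives $\cJ(v)=4j\omega C$. Let $\tilde v$ be the analogous positive solution tending to one in all ends. For $\epsilon>0$ the metric $(v+\epsilon\tilde v)^{4/j}g$ is scalar-flat and has asymptotically flat ends. The mass of its distinguished end tends to $M-2C$ as $\epsilon\to0$. Thus $2C\le M$, which is (\ref{pe}).

Next let $X$ be glued but still without boundary. In Gaussian collar coordinates its metric is Lipschitz, and the terms with $R$ and $H_{\rm out}$ together form the distributional scalar curvature \cite{ll}. Near the joints they can be written as an integral of $v\,V\cdot\na v+Uv^2$, with $V$ at most linear and $U$ at most quadratic in first derivatives of the metric. We mollify the metric near the joints. Then it converges uniformly, while $V$ and $U$ converge in every $L^p$ with $p<\infty$. By the H\"older and Sobolev inequalities the forms $\cJ$ converge in norm, and (\ref{pe}) passes to the limit.

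Finally, let $\p X$ be non-empty. Minimization of a one-dimensional integral with end values $v_\pm$ gives
\be
\int_0^T(4\dot v^2+\lambda^2v^2)\,d\tau\ge2K(v_+^2+v_-^2)-4\sqrt{K^2-\lambda^2}\;v_+v_-,\qquad K=\lambda\coth\frac{\lambda T}2 .
\label{neck}
\ee
The right-hand side is at least $2\lambda\tanh(\lambda T/4)(v_+^2+v_-^2)$. Let $\cJ_T$ denote $\cJ$ with $\lambda$ replaced by $\lambda\tanh(\lambda T/4)$. It is coercive for large $T$.

We join two copies of $X$ by the product $[0,T]\times\p X$. By (\ref{specX}) and (\ref{neck}), the functional of this double is at least the sum of the functionals $\cJ_T$ of the two copies. For a function vanishing on both copies it is at least $\int\lambda^2v^2$ over the product. It is therefore positive definite, and the previous case gives $\min_{v_0+\cH}\cJ_T\le2j\omega M$. Letting $T\to\infty$ proves (\ref{pe}).

\subsection{Gluing and functional dependence}

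Assume (C1) or (C2). We take two copies $\Sigma_\pm$ of $\Sigma$ and identify them along the horizons. A photon surface $S$ is treated according to the constant $s=|\psi|$ on it.
\begin{itemize}
\item If $s<1/k$, then $\Lambda<H$. We join the two copies of $S$ by the product neck $[0,T]\times S$, whose length is fixed by $\Lambda\coth(\Lambda T/2)=H$.
\item If $s\ge1/k$, we leave both copies of $S$ as boundary components, with $\lambda$ from (\ref{gauss}). In this case we set $T=\infty$ and $K=\lambda$.
\end{itemize}
Let $X$ be the connected component containing $\Sigma_+$, and distinguish the end of $\Sigma_+$. Condition (\ref{specX}) holds by (\ref{spec}). If $\Sigma_-$ is not part of $X$, functions are understood to vanish on it.

We integrate (\ref{square}) over $\Sigma_\pm$ with $Z=Z_\pm$, and use (\ref{spec}) and (\ref{neck}) in the necks. The horizon terms cancel because $f_+=f_-$ there. With (\ref{flux}) we obtain
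\be
\cJ(v)\ge\cD(v)\ \ \text{on }\cH,\qquad \cJ(v)\ge2j\omega M+\cD(v)\ \ \text{on }v_0+\cH,
\label{lower}
\ee
at first for $v$ or $v-v_0$ of compact support. Here
\be
\begin{split}
\cD(v)={}&\sum_\pm\int_{\Sigma_\pm}\Big(|2\na v-vZ_\pm|^2+\cR(Z_\pm)v^2\Big)\\
&+\frac jk\int_{\rm necks}|\na_S\ln N|^2v^2+2\sum_S\int_S\cB(v_+,v_-),
\end{split}
\ee
the functions $v_\pm$ are the restrictions of $v$ to $\Sigma_\pm$, and
\be
\cB(v_+,v_-)=(K-f_+)v_+^2-2\sqrt{K^2-\lambda^2}\;v_+v_-+(K+f_-)v_-^2 .
\ee

The form $\cB$ is non-negative at every point. Its trace $2(K-y)$ is positive by (\ref{ybound}). By (\ref{bdy}), its determinant is
\be
\det\cB=\lambda^2-x^2+y^2-2Ky=\delta^2-2y(K-H).
\ee
Suppose first that $s\le1/k$. As a function of $\lambda$, the quantity $K$ has derivative in $[0,1]$ and equals $H$ at $\lambda=\Lambda$. Thus $K-H=\vartheta(\lambda-\Lambda)$ with $0\le\vartheta\le1$, and (\ref{alg}) gives $\det\cB\ge0$. If $s>1/k$, then (C1) holds and $K=\lambda\le H$. By (\ref{tri}) we have $w\ge2s$, and so
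\be
Nx\le\frac{2N(N+s)}w\,\kappa\le\frac{1-s}s\,\kappa\le j\kappa .
\ee
Hence $y\ge0$, and again $\det\cB\ge0$. All terms of $\cD$ are therefore non-negative, and Fatou's lemma extends (\ref{lower}) to the completed spaces.

Suppose that $\cD(v)=0$. Then $2\na v_\pm=v_\pm Z_\pm$, so each of $v_\pm$ is smooth and vanishes either everywhere or nowhere. If $\Sigma_-\subset X$, the same alternative occurs on both copies. Across a horizon this follows from continuity. Across a neck it follows because $\cB$ has a non-zero off-diagonal entry, and hence positive diagonal entries. By (\ref{flux}), a non-zero $v_+$ has a non-zero limit at infinity.

It follows that a function $v\in\cH$ with $\cJ(v)\le0$ vanishes on $\Sigma_\pm$. By (\ref{spec}) it then vanishes in the necks too. Thus (\ref{pe}) applies, and comparison with (\ref{lower}) shows that the minimizer $v$ satisfies
\be
\cJ(v)=2j\omega M,\qquad \cD(v)=0,\qquad v_+>0 .
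\label{equal}
\ee
By (\ref{bulk}) we conclude that, for some constant $c$,
\be
E=0,\qquad \psi=c\,(1+\psi^2-N^2).
\label{dep}
\ee
If $c\ne0$, this makes $N$ constant on each photon surface. If $c=0$, every photon surface carries a neck, and the neck term of $\cD$ gives the same conclusion. All the photon surfaces are therefore photon spheres.

\subsection{Spherical symmetry}

Let us perturb the metric by $\epsilon h$, with $h$ compactly supported in the interior of a piece of $X$ on which $v\ne0$. The mass is unchanged and coercivity persists. By (\ref{pe}) and (\ref{equal}), the minimum of $\cJ$, regarded as a function of $\epsilon$, has a maximum at $\epsilon=0$. This function is smooth, and its derivative at zero is the derivative of $\cJ(v)$ at fixed $v$. By conformal covariance, the latter is $j/k$ times the first variation of the total scalar curvature of $|v|^{4/j}g$. Since $h$ is arbitrary, $|v|^{4/j}g$ is Ricci-flat on that piece.

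On $\Sigma$ put
\be
\hg=v_+^{4/j}g,\qquad \phi=\frac w{v_+^2},\qquad\text{so that}\qquad \na\ln\phi=\xi .
\ee
The metric $\hg$ is Ricci-flat. The function $\phi$ tends to zero at infinity. It is constant on each boundary component, because $\xi$ is normal there. We have $2\na\ln(v_+\phi)=Z_-$ and $\cR(Z_\pm)=0$, so both $v_+$ and $v_+\phi$ solve the conformal Laplace equation. Hence $\phi$ is harmonic for $\hg$. We claim that
\be
(\Sigma,\hg)=\big([\rho_0,\infty)\times\mathbb S^k,\ d\rho^2+\rho^2d\Omega_k^2\big),\qquad \phi={\rm const}\cdot\rho^{-j}.
\label{flat}
\ee

Suppose first that $\Sigma_-\subset X$. Then $v_-$ is a multiple of $v_+\phi$, so $u^{-2}\hg$ is also Ricci-flat, where $u=\phi^{-2/j}$. The conformal transformation law of the Ricci tensor gives $\hat\na^2u=\gamma\hg$ and $|\hat\na u|^2=2\gamma u$. The Ricci identity shows that $\gamma$ is constant, and $\gamma>0$ because $u$ is not constant.

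The function $\rho=(2u/\gamma)^{1/2}$ is proper, is constant on boundary components, and satisfies $|\hat\na\rho|=1$ and $\hat\na^2\rho^2=2\hg$. Its gradient flow identifies $\Sigma$ with a truncated cone over a connected level set. By (\ref{af}), distant level sets are topological spheres, and the curvature of $\hg$ decays faster than $\rho^{-2}$. Hence the base of the cone is the unit round sphere, which proves (\ref{flat}).

Suppose next that $X=\Sigma_+$. Then there are no horizons and $c\ne0$. By (\ref{dep}) we have $\delta=0$, so $(w-2\psi^2)x=2N\kappa$. Thus $x,b,\lambda$ and $v_+$ are constant on each boundary component $S$, and $\frac jkR_S=\lambda^2$. Moreover, $\cD(v)=0$ gives $f_+=\lambda$.

We attach the product $[-1,0]\times S$ to each component and use $Z=\lambda\p_\tau$ on it. There $\cR(Z)=0$, and all boundary terms in $\cJ$ cancel. The preceding arguments apply to the enlarged manifold, with $v=v_+e^{\lambda\tau/2}$ on the products. They show that $e^{2\lambda\tau/j}(d\tau^2+g|_S)$ is Ricci-flat. This metric is part of the cone over $(S,\lambda^2g|_S/j^2)$.

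We now fill each boundary component of $(\Sigma,\hg)$ with its truncated cone. The induced metrics agree, and so do the second fundamental forms, since $f_+=\lambda$. Away from the tips the resulting metric is $C^{1,1}$ and Ricci-flat, hence smooth in harmonic coordinates.

By the theorems of Myers and Cheng \cite{pet}, each base is either the unit round sphere or has diameter less than $\pi$. In the first case the tip is a smooth point. In the second case no minimizing geodesic passes through it. The Bishop-Gromov comparison therefore applies at a regular point. The asymptotic volume ratio equals one, so the filled space is Euclidean, and $\Sigma$ is the complement of disjoint round balls.

The harmonic function $\phi$ has constant Cauchy data on any one of the boundary spheres. By uniqueness for the Cauchy problem and analyticity, it is a multiple of $\rho^{-j}$, where $\rho$ is the distance from the centre of that sphere. Every boundary sphere lies in a level set of $\phi$, so there is only one. This proves (\ref{flat}) in the second case.

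It remains to recover $g$. Put $r=\rho\,v_+^{-2/j}$. Then $r^{-j}$ is proportional to $\phi v_+^2=w$. With (\ref{af}) and (\ref{dep}) this gives $w=2M/r^j$ and $\psi=Q/r^j$. The relation $d\ln w=N\,d\ln\phi$ becomes $dr/r=N\,d\rho/\rho$, and therefore
\be
g=r^2\Big(\frac{d\rho^2}{\rho^2}+d\Omega_k^2\Big)=\frac{dr^2}{N^2}+r^2d\Omega_k^2,\qquad N^2=1-w+\psi^2 .
\ee
This is the RNT solution (\ref{rnt}), and its boundary satisfies (\ref{rntps}). On the boundary
\be
\frac{2(M-|Q|)}{r^j}=w-2s=\frac{2(1-s)(1-ks)}{k+1}.
\ee
This is non-negative under (C2), and also under (C1) by (\ref{tri}). We have proved the following result.

\medskip
\noindent{\bf Theorem 1}:\\
Let $n\ge5$, and let $(\Sigma,g,N,E,\psi)$ be a static, asymptotically flat solution as in Sec.~II. Suppose that $\p\Sigma$ consists of at least one static photon surface and any number of non-degenerate horizons, and that the fields are normal to the photon surfaces. Assume either that $|B|\le H/(n-2)$ on all the photon surfaces, or that $\p\Sigma$ is connected and $|\psi|\le1/(n-2)$ on it. Then $\p\Sigma$ is connected, $E=0$, $M>0$ and $M\ge|Q|$. The solution is the exterior of the photon sphere in the RNT spacetime with parameters $M$ and $Q$.

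\subsection{Uniqueness from the asymptotic charges}

Now let $\p\Sigma=S$ be connected, and assume only that $M\ge|Q|$. If $0\le\psi_0\le1/k$, Theorem 1 applies. By (\ref{conn}), the remaining range is $1/k<\psi_0<1$, and in it $Q>0$ and $E=0$.

By (\ref{drift}), the function $u=N+\psi-\psi_0$ solves $\Delta u=B\cdot\na u$. It is positive on $S$ and at infinity, hence positive everywhere. We choose
\be
Z=\frac jk\na\ln u-B,\qquad\text{for which}\qquad \cR(Z)=\frac jk\Big(2-\frac jk\Big)|\na\ln u|^2 .
\ee
On $S$ we have $\nu(\ln u)=\kappa-b$, so the lapse drops out of the boundary term. The Cauchy-Schwarz inequality gives
\be
f=j\kappa+Z\cdot\nu=\frac{(k^2-1)\kappa+b}k\le\lambda .
\ee
At infinity $Z=\cO(r^{-k})$, and its flux is $j\omega M'$, where
\be
M'=\frac{j(M-Q)}{k(1-\psi_0)}+Q=M+(M-Q)\,\frac{k\psi_0-1}{k(1-\psi_0)}\ \ge\ M .
\ee

Take $X=\Sigma$. For $v\in v_0+\cH$, the identity (\ref{square}) yields
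\be
\cJ(v)\ge2j\omega M'+\int_\Sigma\Big(|2\na v-vZ|^2+\cR(Z)v^2\Big)+2\int_S(\lambda-f)v^2 .
\ee
On $\cH$ the same inequality holds without the first term, so $\cJ$ is positive there, exactly as before. By (\ref{pe}) both integrals vanish for the minimizer, which is then positive. Hence $u$ is constant and $b=\kappa$. Thus (C1) holds, and Theorem 1 applies in this case too. We obtain the main result.

\medskip
\noindent{\bf Theorem 2}:\\
Let $n\ge5$, and let $(\Sigma,g,N,E,\psi)$ be a static, asymptotically flat solution as in Sec.~II, with $M\ge|Q|$. Suppose that its boundary is a connected static photon surface to which the fields are normal. Then $E=0$, the lapse is constant on the boundary, and the solution is the exterior of the photon sphere in the RNT spacetime with parameters $M$ and $Q$.

\medskip
By (\ref{noE}), normality of $E$ has to be assumed only when $Q=0$.

\section{Super-extremal photon spheres}

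In this section there is no restriction on $Q/M$. The boundary is connected, the fields are normal, and the lapse has a constant boundary value $N_0$. If $\psi_0=0$, Theorem 1 gives the Schwarzschild-Tangherlini solution, so let $\psi_0>0$. The first inequality in (\ref{conn}) now holds on all of $S$.

Suppose that $(k+1)N_0^2/j+\psi_0^2\ge1$. Then $1-\psi_0^2-N_0^2\le2N_0^2/j$, and (\ref{conn}) gives $N_0x\ge j\kappa$, that is, $y\le0$. We glue $\Sigma_+$ directly to $\Sigma_-$ along $S$. The inequalities (\ref{lower}) hold with no neck term and with
\be
\cB=(f_--f_+)v^2=-2yv^2\ge0 .
\ee
The argument leading to (\ref{equal}) and (\ref{dep}) is unchanged, and so is the case $\Sigma_-\subset X$ of Sec.~V\,C. Hence the solution is RNT, and by (\ref{rntps}) the supposed inequality is an equality.

Thus $(k+1)N_0^2/j+\psi_0^2\le1$ always holds. In terms of $w_0=1+\psi_0^2-N_0^2$ it gives
\be
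w_0\ge\frac{2(1+k\psi_0^2)}{k+1}\ge\frac{4\sqrt k}{k+1}\,\psi_0 .
\label{w0}
\ee
The second inequality in (\ref{conn}) then yields $(k+1)M\ge2\sqrt k\,Q$. Equality here forces equality in (\ref{w0}), so the solution is RNT. Conversely, equality is attained when (\ref{rntps}) has a double root. We summarize this as follows.

\medskip
\noindent{\bf Theorem 3}:\\
Let $n\ge5$, and let a solution as in Sec.~II be bounded by a connected photon sphere with normal fields. Then
\be
\frac{n-1}{n-3}\,N_0^2+\psi_0^2\le1,\qquad\quad |Q|\le\frac{n-1}{2\sqrt{n-2}}\,M .
\label{sharp}
\ee
Equality holds in the first relation if and only if the solution is the exterior of an RNT photon sphere, of any extremality type. Equality holds in the second if and only if it is the super-extremal RNT exterior for which the two photon spheres coincide.

\section{Photon spheres with a tangential electric form}

We now show that normality of $E$ cannot be dropped when $Q=0$. Let $n\ge5$ be odd. Write the metric of the unit $k$-sphere as $\eta^2+g_{FS}$, where $\eta$ is the Hopf connection form and $g_{FS}$ is the Fubini-Study metric on $\mathbb{CP}^{j/2}$. We combine the squashed metric of Ref.~\cite{bcs} with the gauge field of Ref.~\cite{bknr}:
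\be
\begin{gathered}
ds^2=-Ae^{2\chi}dt^2+\frac{dr^2}A+\alpha^2\eta^2+\beta^2g_{FS},\qquad \alpha=re^{jh/k},\quad\beta=re^{-h/k},\\
\star E=d(a\eta),\qquad B=0 .
\end{gathered}
\ee
The functions $A,\chi,h,a$ depend only on $r$. We have $|E|^2=e_1+e_2$, with $e_1=Aa'^2/\alpha^2$ and $e_2=2ja^2/\beta^4$. The term $e_1$ comes from the part of $E$ tangential to the spheres. The field equations reduce to
\begin{align}
\chi'&=\frac rk\Big(\frac jkh'^2+\frac{2a'^2}{\alpha^2}\Big),\\
(r^jA)'&=\frac jk\,r^{j-1}e^{2h/k}\big(k+1-e^{2h}\big)-\frac{r^k}k\Big(\frac jkAh'^2+2e_1+2e_2\Big),\\
\frac{(e^\chi r^kAh')'}{e^\chi r^k}&=\frac{(k+1)(e^{2h}-1)}{\beta^2}-2e_1+\frac4je_2,\\
\frac{(e^\chi r^kAa'/\alpha^2)'}{e^\chi r^k}&=\frac{2ja}{\beta^4}.
\end{align}
The remaining Einstein equation follows from the Bianchi identity. A hypersurface of constant $r$ is totally umbilic precisely when
\be
rh'=0,\qquad \frac{rN'}N=1,\qquad\text{where }N=\sqrt A\,e^\chi .
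\label{umb}
\ee

After elimination of $\chi'$, the equations form a smooth autonomous system in $\ln r$ for
\be
z=(1-A,\ h,\ rh',\ a/r,\ a').
\ee
The origin is a hyperbolic fixed point. Its eigenvalues are $-j$ for the first variable, $2$ and $-k-1$ for the next pair, and $1$ and $-k$ for the last pair. Its stable manifold ${\cal W}$ is therefore smooth and three-dimensional. It contains the Schwarzschild-Tangherlini orbit, on which (\ref{umb}) holds at the point $z_0=(2/(k+1),0,0,0,0)$.

The tangent space of ${\cal W}$ at $z_0$ consists of the initial values of decaying linearized solutions. The linearized equations decouple into a variation of the mass and
\be
(r^kAh')'=2(k+1)r^{k-2}h,\qquad (r^{k-2}Aa')'=2j\,r^{k-4}a .
\ee
Each of these has a one-dimensional space of decaying solutions. Multiplying by $h$ or $a$ and integrating to infinity, we see that non-zero decaying solutions satisfy $hh'<0$ and $aa'<0$ at the photon sphere.

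Up to terms quadratic in the last four components of $z$, we have $rN'/N=j(1-A)/(2A)$. Hence the mass mode changes only the second condition in (\ref{umb}), the $h$-mode changes only the first, and the $a$-mode changes neither. By the implicit function theorem, (\ref{umb}) defines a smooth curve $z_\epsilon$ in ${\cal W}$ through $z_0$, tangent to the $a$-mode.

Each $z_\epsilon$ generates a solution extending from an umbilic hypersurface to infinity. On ${\cal W}$ we have $z=\cO(r^{-j})$, so the nonlinear terms are $\cO(r^{-2j})$, and $2j>k$. Consequently
\be
A=1-\frac{2M}{r^j}+\cO(r^{-2j}),\qquad h,\ \frac ar,\ \chi=\cO(r^{-k}),
\ee
with the corresponding bounds on derivatives, where $\chi$ is normalized to vanish at infinity. In the isotropic radial coordinate this gives (\ref{af}) with $Q=0$.

Since $\Delta N\ge0$ and $N'>0$ on the boundary, we have $N'>0$ everywhere and $M>0$. Rescaling gives $M$ any prescribed positive value. The scale-invariant boundary value of $r^2R=2r^2|E|^2$ equals $C\epsilon^2+\cO(\epsilon^3)$ with $C>0$. It distinguishes the solutions with small $\epsilon>0$ from one another. We have thus proved the following.

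\medskip
\noindent{\bf Theorem 4}:\\
For every odd $n\ge5$ and every $M>0$ there is a one-parameter family of pairwise non-isometric solutions as in Sec.~II, with mass $M$, $B=0$ and $E\not\equiv0$. Each is bounded by a connected static photon surface with constant lapse, constant mean curvature and constant scalar curvature. The lapse regularly foliates the exterior. The electric form is not normal to the boundary, and none of these solutions is RNT.

\section{Conclusions}

We have shown that, in every dimension $n\ge5$, a static photon surface with normal fields determines a solution of Einstein $(n-2)$-form gravity with $M\ge|Q|$ uniquely. Constancy of the lapse on the boundary and regularity of its foliation, both assumed in Ref.~\cite{rog}, are conclusions of the theorem. The extremal case is included, and the electric form, which is a priori unrestricted in the exterior, must vanish. Under the local bound (C1), configurations with several photon surfaces or with additional non-degenerate horizons do not exist. The examples of Sec.~VII show that the boundary condition on the electric form is needed.

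For $M<|Q|$ the classification remains incomplete. Theorem 3 determines the exact range of charges for which a connected photon sphere with normal fields can exist, and it gives uniqueness at the end of that range. We have not excluded non-spherical super-extremal photon spheres. Any such solution would have to satisfy both inequalities (\ref{sharp}) strictly.

\end{document}
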